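\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Turning points of the 2D Toda lattice and a quartic equation
for the constrained Toda hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give two complete descriptions of the tau-functions of the constrained Toda
(C-Toda) hierarchy of Krichever and Zabrodin. First, a 2D Toda tau-function gives a
C-Toda solution as soon as the turning points condition holds at two neighbouring
sites of the lattice. One site is not enough. This proves the Krichever-Zabrodin
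conjecture, up to an unavoidable exponential factor, under a weaker hypothesis than the
conjectured one. Second, a function is a C-Toda tau-function if and only if its square
satisfies a single quartic equation, the vanishing of a Cayley hyperdeterminant. We also
show that an arbitrary 2D Toda tau-function is determined, up to a reflection of the
times and an exponential factor, by its restriction to the C-Toda times at four
consecutive sites.
\end{abstract}

\tableofcontents

\section{Introduction}

A solution of the 2D Toda lattice hierarchy \cite{UT84} can be given either by a pair of
Lax operators ${\cal L}$, $\bar{\cal L}$ or by a tau-function
$\tau_n(\bt,\bar\bt)$, $n\in\ZZ$. When a subhierarchy is defined by a constraint on the
Lax operators, two questions arise. How does one recognize its solutions among the Toda
tau-functions? And which equation characterizes its own tau-function, without
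reference to the larger hierarchy?

For the CKP hierarchy, which sits inside the KP hierarchy, the first question was answered
by Krichever and Zabrodin \cite{KZ21}. The criterion is the vanishing of
$\p_{t_2}\log\tau$ when all even times are zero. In \cite{KZ22} they introduced a Toda
analogue, the constrained Toda hierarchy (C-Toda). It is defined by
\begin{equation}\label{constraint0}
\bar{\cal L}={\cal L}^{\dag}\quad\mbox{(in the symmetric gauge)}
\end{equation}
on the subspace $\bt+\bar\bt=0$, which we call the \emph{diagonal}. They proved that the
C-Toda hierarchy has a tau-function $\tau^C$ and that it is the square root of the Toda
tau-function restricted to the diagonal. They also proposed the \emph{turning points
condition}
\begin{equation}\label{turn}
(\p_{t_1}+\p_{\bar t_1})\log\tau_n\Big|_{\bt+\bar\bt=0}=0\quad\mbox{for all $n$}
\end{equation}
as a characterization of C-Toda solutions. Its necessity is derived in \cite{KZ22}. In the
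opposite direction, it is conjectured there (section 2.2) that (\ref{turn}) implies
\begin{equation}\label{conj}
(\p_{t_j}+\p_{\bar t_j})\log\tau_n\Big|_{\bt+\bar\bt=0}=0\quad\mbox{for all $n$ and all $j\geq1$}.
\end{equation}
The later paper \cite{TZ22} describes the constraint by the whole family (\ref{conj}).
We know of no proof of the conjecture, or of the sufficiency of (\ref{turn}).

As for the second question, $\tau^C$ is known to obey an integral relation with square
roots. A two-parameter consequence of it, also with square roots, is written out in
\cite{TZ22}. Relations of this kind for CKP and its multi-component version are found in
\cite{DMH09,Z23}. For the KP and 2D Toda hierarchies, Fay-type identities are known to be
equivalent to the whole hierarchy \cite{TT95,Teo06}. We have not found such a theorem for
C-Toda.

In this paper we answer both questions. Theorem \ref{th:turn} says that it is enough to
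impose (\ref{turn}) at \emph{two neighbouring sites}. Then the constraint
(\ref{constraint0}) holds, and
$$
\tau_n(\bt,\bar\bt)=\tau_n(-\bar\bt,-\bt)
$$
for all $n$ and all times, after $\tau$ is multiplied by a factor
$\exp\sum_{j\geq2}{\rm const}_j\,(t_j+\bar t_j)$. In particular, (\ref{conj}) holds. Such a factor
does not change the Lax operators. It cannot be dispensed with, because it preserves
(\ref{turn}) and shifts the left hand sides of (\ref{conj}) by constants. The number two
is optimal: we give a solution which obeys (\ref{turn}) at all even sites and violates the
constraint.

Theorem \ref{th:quartic} is a converse to the existence theorem of \cite{KZ22}. It says that
$\tau^C$ is a C-Toda tau-function if and only if $(\tau^C)^2$ satisfies the quartic
equation (\ref{quartic}). Theorem \ref{th:restr} explains where this equation comes from.
Up to exponential factors, restriction of Toda tau-functions to the diagonal is at most
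two-to-one. The quartic expression is the discriminant of the quadratic equation that
recovers the two preimages, and C-Toda is the locus where they coincide. The table
compares these statements with the earlier ones.

\begin{center}
\begin{tabular}{p{3.6cm}|p{4.6cm}|p{5.8cm}}
& In \cite{KZ22,TZ22} & In this paper\\ \hline
Turning points condition & necessary & sufficient already at two neighbouring sites, but not at one\\ \hline
Conditions (\ref{conj}) & conjectured to follow from (\ref{turn}) & proved up to constants, together with the reflection symmetry of $\tau$\\ \hline
Equation for $\tau^C$ & relations with square roots & one polynomial equation, necessary and sufficient\\ \hline
$\tau$ and $\tau^C$ & $\tau^C=\sqrt{\tau}$ on the diagonal & $\tau$ is recovered from $\tau^C$ by a determinant formula
\end{tabular}
\end{center}

Some of the ideas come from the theory of principal minors. Hyperdeterminantal relations
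among the principal minors of a symmetric matrix are due to Holtz and Sturmfels
\cite{HS07}. On a lattice they become the Kashaev, or discrete CKP, equation
\cite{Kashaev96}, whose relation to the evolution of minors is explained in \cite{BS14}.
Arthamonov, Harnad and Hurtubise \cite{AHH22} showed that KP tau-functions of CKP type
satisfy parametric families of such relations. The necessity part of Theorem
\ref{th:quartic} is the Toda analogue of their result. Theorem \ref{th:restr} is an analogue
of Loewy's theorem \cite{Loewy86}, by which a generic matrix is determined by its
principal minors up to transposition and diagonal conjugation. None of these results is
used in the proofs.

Section 2 collects the facts on the 2D Toda lattice that we need and expresses the
constraint through the tau-function. In section 3 we prove the turning points criterion
and show that it is sharp. Section 4 deals with the restriction to the diagonal and the
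quartic equation.

\section{2D Toda lattice and the constraint}

\subsection{2D Toda lattice}

We use the times $\bt=\{t_1,t_2,\ldots\}$ and $\bs=-\bar\bt$. Thus the diagonal is
$\bs=\bt$, and $\p_{t_j}+\p_{\bar t_j}=\p_{t_j}-\p_{s_j}$. The variable $x$ of \cite{KZ22}
is $n\eta$. Put
$$
\xi(\bt,k)=\sum_{j\geq1}t_jk^j,\qquad [a]=\{a,\tfrac12a^2,\tfrac13a^3,\ldots\}.
$$
All functions are formal power series over $\mathbb C$ in the times and in auxiliary
variables $a,b,c,d$. Such series have no zero divisors. Holomorphic solutions are covered
by taking Taylor series at a point of the diagonal where no $\tau_n$ vanishes.

A \emph{Toda tau-function} is a sequence of series $\tau_n(\bt,\bs)$, $n\in\ZZ$, with
nonzero constant terms, which satisfies the bilinear relation \cite{UT84}
\begin{equation}\label{bil}
\begin{split}
&\Big\langle k^{n-n'}e^{\xi(\bt-\bt',k)}\,\tau_n(\bt-[k^{-1}],\bs)\,
\tau_{n'+1}(\bt'+[k^{-1}],\bs')\Big\rangle\\
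&\qquad=\Big\langle k^{n'-n}e^{\xi(\bs'-\bs,k)}\,\tau_{n+1}(\bt,\bs+[k^{-1}])\,
\tau_{n'}(\bt',\bs'-[k^{-1}])\Big\rangle
\end{split}
\end{equation}
for all $n,n',\bt,\bt',\bs,\bs'$. Here $\langle\,\cdot\,\rangle$ is the coefficient of $k^0$.
This relation is invariant under shifts of $n$, under the \emph{reflection}
$$
\tau\mapsto\tau^*,\qquad \tau^*_n(\bt,\bs)=\tau_n(\bs,\bt),
$$
and under the transformations
\begin{equation}\label{equiv}
\tau_n\mapsto\exp\Big(\sum_{j\geq1}\gamma_j(t_j-s_j)\Big)\tau_n
\end{equation}
with constant $\gamma_j$. We call $\tau$ \emph{symmetric} if $\tau^*=\tau$. Two tau-functions
related by (\ref{equiv}) are called \emph{equivalent}. They have the same Lax operators and
the same restriction to the diagonal.

Let $\Lambda=e^{\p_n}$, $(h\Lambda^j)^\dag=\Lambda^{-j}h$ and
$e^{\varphi_n}=\tau_{n+1}/\tau_n$. In the standard gauge the Lax operators are
${\cal L}={\cal W}\Lambda{\cal W}^{-1}$ and
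$\bar{\cal L}=\bar{\cal W}\Lambda^{-1}\bar{\cal W}^{-1}$, where
${\cal W}=1+O(\Lambda^{-1})$ and $\bar{\cal W}=e^{\varphi}+O(\Lambda)$ are the wave operators.
Set ${\cal V}=e^{\varphi}({\cal W}^\dag)^{-1}$, and call $\sum_{j\geq0}h_j(n)a^j$ the symbol
of $\sum_{j\geq0}h_j(n)\Lambda^j$. The standard formulas for the wave functions
(\cite{UT84}, see also \cite[section 2.1]{KZ22}) say that the symbols of ${\cal V}$ and
$\bar{\cal W}$ are, respectively,
\begin{equation}\label{symbols}
\frac{\tau_{n+1}(\bt+[a],\bs)}{\tau_n(\bt,\bs)},\qquad
\frac{\tau_{n+1}(\bt,\bs+[a])}{\tau_n(\bt,\bs)}.
\end{equation}

The hierarchy is a system of commuting evolution equations for ${\cal W}$, $\bar{\cal W}$.
It has a unique formal solution for arbitrary values of these operators at $\bt=\bs=0$,
and the solution determines the tau-function up to a constant factor \cite{UT84,Tak84}.
By (\ref{symbols}), this known result can be stated as follows.

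\begin{proposition}[\cite{UT84,Tak84}]\label{pr:cauchy}
Let $F_n(a)$, $\bar F_n(a)$, $n\in\ZZ$, be power series with $F_n(0)=\bar F_n(0)\neq0$.
There is a unique Toda tau-function such that $\tau_n([a],0)=F_n(a)$ and
$\tau_n(0,[a])=\bar F_n(a)$.
\end{proposition}

\subsection{Three-term identities}

The identities in this subsection are standard. We derive them in order to fix the signs.
When the arguments of $\tau_n$ are omitted, they are $(\bt,\bs)$.

We have $e^{\xi([a],k)}=(1-ak)^{-1}$, and $\langle g(k^{-1})/(1-ak)\rangle=g(a)$ for any power
series $g$. Hence
$$
\Big\langle\frac{k\,g(k^{-1})}{(1-ak)(1-ck)}\Big\rangle=\frac{g(a)-g(c)}{a-c},\qquad
\Big\langle\frac{k^2g(k^{-1})}{(1-ak)(1-ck)}\Big\rangle=
\frac{cg(a)-ag(c)+(a-c)g(0)}{ac(a-c)}.
$$
In (\ref{bil}) replace $(n,\bt,\bs;n',\bt',\bs')$ by
$(n,\bt+[a]+[c],\bs+[b];\,n-1,\bt,\bs+[d])$. This gives
\begin{equation}\label{H1}
\begin{split}
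&\tau_n(\bt+[a],\bs+[b])\,\tau_n(\bt+[c],\bs+[d])-
\tau_n(\bt+[a],\bs+[d])\,\tau_n(\bt+[c],\bs+[b])\\
&\qquad=(a-c)(b-d)\,\tau_{n-1}\,\tau_{n+1}(\bt+[a]+[c],\bs+[b]+[d]).
\end{split}
\end{equation}
Its coefficient of $b$ at $c=d=0$ is
\begin{equation}\label{D1}
\p_{s_1}\log\frac{\tau_n(\bt+[a],\bs)}{\tau_n}=
a\,\frac{\tau_{n-1}\,\tau_{n+1}(\bt+[a],\bs)}{\tau_n\,\tau_n(\bt+[a],\bs)}.
\end{equation}

For the choice $(n+1,\bt+[a]+[c],\bs+[b];\,n-1,\bt,\bs)$ the right hand side of (\ref{bil})
vanishes. In terms of
$$
K=\frac{\tau_{n+1}(\bt+[a],\bs+[b])}{\tau_n},\qquad
A=\frac{\tau_n(\bt+[a],\bs)}{\tau_n},\qquad
B=\frac{\tau_{n+1}(\bt,\bs+[b])}{\tau_n}
$$
the result is $(a-c)K(\bt+[c],\bs)=aK-cA\,B(\bt+[c],\bs)$. The coefficients of $c$ and $c^2$ are
$$
a\p_{t_1}K-K=-AB,\qquad \tfrac a2(\p_{t_2}+\p_{t_1}^2)K-\p_{t_1}K=-A\p_{t_1}B.
$$
Eliminating $\p_{t_1}^2K$, we obtain
\begin{align}
1-a\,\p_{t_1}\log K&=\frac{AB}{K},\label{D2}\\
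(a\p_{t_2}-\p_{t_1})\log K&=\frac{AB}{K}\,\p_{t_1}\log\frac AB.\label{D3}
\end{align}

\subsection{The C-Toda hierarchy}

For a series $h(\bt)$ we write
$$
h^a=h(\bt+[a]),\qquad h^{ab}=h(\bt+[a]+[b]),\qquad h'=\p_{t_1}h,\qquad \dot h=\p_{t_2}h,
$$
so that $h^a=h+ah'+\frac12a^2(\dot h+h'')+O(a^3)$. Since power sums are algebraically
independent, $h$ is determined by the series $h([a_1]+\ldots+[a_l])$, $l\geq0$. In particular,
$h^a=h$ only if $h$ is constant.

Given a Toda tau-function, introduce the following series in $\bt$:
$$
f_n=\tau_n(\bt,\bt),\qquad M_n(a,b)=\tau_n(\bt+[a],\bt+[b]),\qquad
X_n=M_n(a,0),\qquad Y_n=M_n(0,a).
$$
Note that $M_n(a,a)=f_n^a$. The reflection preserves $f_n$ and interchanges $M_n(a,b)$ with
$M_n(b,a)$. At $\bs=\bt$, $d=c$ the identity (\ref{H1}) reads
\begin{equation}\label{schur}
f_n^cM_n(a,b)-M_n(a,c)M_n(c,b)=(a-c)(b-c)f_{n-1}M^c_{n+1}(a,b).
\end{equation}
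Two special cases are
\begin{gather}
f_nM_n(a,b)-ab\,f_{n-1}M_{n+1}(a,b)=M_n(a,0)M_n(0,b),\label{schur0}\\
M_n(a,b)M_n(b,a)=P_n(a,b),\qquad
P_n(a,b):=f_n^af_n^b-(a-b)^2f_{n-1}f_{n+1}^{ab}.\label{P}
\end{gather}

In the standard gauge the constraint (\ref{constraint0}) takes the form \cite{KZ22}
\begin{equation}\label{constraint}
\bar{\cal L}=e^{\varphi}{\cal L}^\dag e^{-\varphi}\quad\mbox{at $\bs=\bt$}.
\end{equation}
If it holds, we say that $\tau$ \emph{solves the C-Toda hierarchy}. By
\cite[Theorems 2.1, 2.2]{KZ22}, the C-Toda tau-function of such a solution is
$\tau^C_n=\sqrt{f_n}$ up to a constant factor. We take this as its definition.

\begin{lemma}\label{lem:constraint}
The constraint (\ref{constraint}) holds if and only if $X_n/Y_n$ does not depend on $n$.
\end{lemma}

\begin{proof}
We have $e^{\varphi}{\cal L}^\dag e^{-\varphi}={\cal V}\Lambda^{-1}{\cal V}^{-1}$. So
(\ref{constraint}) means that $\bar{\cal W}^{-1}{\cal V}$ commutes with $\Lambda$ on the
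diagonal. This is the same as ${\cal V}=\bar{\cal W}R(\Lambda)$, where the coefficients of the
series $R$ do not depend on $n$. By (\ref{symbols}), the last equality is
$X_{n+1}=R(a)Y_{n+1}$.
\end{proof}

The next lemma is used in both sections 3 and 4.

\begin{lemma}\label{lem:equiv}
Let $\tau$, $\tilde\tau$ be Toda tau-functions. Suppose that for some $m$
$$
\tilde f_{m-1}=f_{m-1},\qquad \tilde M_m(a,b)=\frac{R(a)}{R(b)}\,M_m(a,b),
$$
where $R(a)$ is a series in $\bt$ and $a$ with $R(0)=1$. Then $\tau$ and $\tilde\tau$ are
equivalent.
\end{lemma}

\begin{proof}
At $n=m$ the left hand side of (\ref{schur}) for $\tilde\tau$ is $R(a)/R(b)$ times that for
$\tau$. Therefore
$$
\tilde M^c_{m+1}(a,b)/M^c_{m+1}(a,b)=R(a)/R(b).
$$
The right hand side does not depend on $c$. Taking $b=0$ and comparing with the case $c=0$, we
get $R^c(a)=R(a)$. Hence $R$ does not depend on $\bt$, and
$R(a)=\exp\sum_j\gamma_ja^j/j$ with constant $\gamma_j$. After applying (\ref{equiv}) to
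$\tau$ we have $\tilde M_m=M_m$ and $\tilde M_{m+1}=M_{m+1}$.

Equation (\ref{schur0}) expresses $M_{n+1}$ through $M_n$ and $f_{n-1}=M_{n-1}(0,0)$. To go in
the other direction, put $c=d=0$ in (\ref{H1}) and replace $(\bt,\bs)$ by $(\bt+[b],\bt+[a])$:
$$
f_n^{ab}M_n(b,a)-M_n^a(b,0)M_n^b(0,a)=ab\,f_{n+1}^{ab}M_{n-1}(b,a).
$$
This expresses $M_{n-1}$ through $M_n$ and $f_{n+1}$. Thus $\tilde M_n=M_n$ for all $n$, and
$\tilde\tau=\tau$ by Proposition \ref{pr:cauchy}.
\end{proof}

\section{Turning points}

\subsection{The criterion}

Set
$$
u_n=(\p_{t_1}-\p_{s_1})\log\tau_n\Big|_{\bs=\bt},\qquad
w_n=(\p_{t_2}-\p_{s_2})\log\tau_n\Big|_{\bs=\bt}.
$$
The turning points condition at the site $n$ is $u_n=0$.

\begin{theorem}\label{th:turn}
For a Toda tau-function $\tau$ the following are equivalent.
\begin{itemize}
\item[(i)] For some $m$, the series $u_m$ and $u_{m+1}$ are equal to the same constant.
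\item[(ii)] $\tau$ solves the C-Toda hierarchy.
\item[(iii)] $\tau$ is equivalent to a symmetric tau-function.
\item[(iv)] There are constants $\gamma_j$ such that
$(\p_{t_j}-\p_{s_j})\log\tau_n\big|_{\bs=\bt}=\gamma_j$ for all $j\geq1$ and all $n$.
\end{itemize}
In particular, if (\ref{turn}) holds at two neighbouring sites, then a tau-function equivalent
to $\tau$ satisfies (\ref{conj}).
\end{theorem}

The main step of the proof is the following statement.

\begin{proposition}\label{pr:two}
If $u_0=u_1=0$, then $u_{-1}=u_2=0$.
\end{proposition}

\subsection{Identities on the diagonal}

Here $\tau$ is an arbitrary Toda tau-function. On the diagonal $\varphi_n=\log(f_{n+1}/f_n)$.
Put
$$
\kappa_n=\frac{f_{n-1}f_{n+1}}{f_n^2},\qquad E_n=e^{\varphi_n^a-\varphi_n},\qquad
\theta_n=2-a\Big(\log\frac{f^a_{n+1}}{f_n}\Big)',
$$
\begin{equation}\label{p}
p_n=1-a^2\,\frac{f_{n-1}f_{n+1}^a}{f_nf_n^a}=1-a^2\kappa_nE_n=1-a^2\kappa_n^aE_{n-1}.
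\end{equation}
By (\ref{P}), $X_nY_n=f_nf_n^ap_n$.

Write (\ref{D2}) at $b=a$, $\bs=\bt$, once for $\tau$ and once for $\tau^*$. The right hand
sides are $X_nY_{n+1}/(f_nf_{n+1}^a)$ and $X_{n+1}Y_n/(f_nf_{n+1}^a)$. The difference and the
sum of the two equations are
\begin{align}
X_{n+1}Y_n-X_nY_{n+1}&=a\,f_nf_{n+1}^a\,(u_{n+1}^a-u_n),\label{W1}\\
X_{n+1}Y_n+X_nY_{n+1}&=f_nf_{n+1}^a\,\theta_n.\label{W2}
\end{align}
Subtracting their squares, we find
\begin{equation}\label{W3}
\theta_n^2-a^2(u_{n+1}^a-u_n)^2=\frac{4p_np_{n+1}}{E_n}.
\end{equation}

Next, let $G_n=\log(\tau_n/\tau_n^*)$. It is odd under the reflection, and on the diagonal
$\p_{t_1}G_n=-\p_{s_1}G_n=u_n$, $\p_{t_2}G_n=w_n$. Set
$$
\alpha_n=(\p_{t_1}G_n)(\bt+[a],\bt),\qquad \beta_n=(\p_{s_1}G_n)(\bt+[a],\bt).
$$
Then
\begin{equation}\label{ab}
\big(\log(X_n/Y_n)\big)'=\alpha_n+\beta_n,\qquad (\p_{t_1}G_n)(\bt,\bt+[a])=-\beta_n .
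\end{equation}
Take (\ref{D2}) with $b=0$ and $n-1$ in place of $n$, and take (\ref{D1}). In each of them put
$\bs=\bt$ and subtract the equation for $\tau^*$ from the equation for $\tau$:
$$
a(\alpha_n-u_{n-1})=\frac{f_n}{f_{n-1}}\Big(\frac{Y_{n-1}}{Y_n}-\frac{X_{n-1}}{X_n}\Big),\qquad
\beta_n+u_n=a\,\frac{f_{n-1}}{f_n}\Big(\frac{X_{n+1}}{X_n}-\frac{Y_{n+1}}{Y_n}\Big).
$$
With the help of (\ref{W1}) and $X_nY_n=f_nf_n^ap_n$ these relations become
\begin{equation}\label{ab1}
p_n\alpha_n=u_n^a-(1-p_n)u_{n-1},\qquad p_n\beta_n=(1-p_n)u_{n+1}^a-u_n.
\end{equation}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Proposition \ref{pr:two}]
We write $\varphi=\varphi_0$, $E=E_0$.

\medskip\noindent
{\bf 1. Reduction to one unknown.} By (\ref{W1}), $X_0/Y_0=X_1/Y_1$. Denote the logarithm of
this ratio by $r$. Equations (\ref{ab1}) give $\beta_0=\alpha_1=0$, so
$r'=\alpha_0=\beta_1$ by (\ref{ab}). Using (\ref{ab1}) and (\ref{p}) for $\alpha_0$ and
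$\beta_1$, we get
$$
r'=-\frac{a^2E\,\kappa_0u_{-1}}{p_0}=\frac{a^2E\,\kappa_1^au_2^a}{p_1}.
$$
The coefficient of $a^2$ shows that $-\kappa_0u_{-1}=\kappa_1u_2$. Call this series $v$. We
have to prove that $v=0$. So far we know that
\begin{equation}\label{r}
r'=\frac{a^2Ev}{p_0}=\frac{a^2Ev^a}{p_1}.
\end{equation}
Since $p_n=1+O(a^2)$, it follows that $v^a=v+O(a^2)$, that is, $v'=0$.

\medskip\noindent
{\bf 2. The second flow.} Take (\ref{D3}) at $n=0$, $b=a$, $\bs=\bt$. By (\ref{W1}) and
(\ref{W2}), the factor $AB/K$ equals $\theta_0/2$ both for $\tau$ and for $\tau^*$. Subtracting
the two equations and using (\ref{ab}), we obtain
$$
a(w_1^a-w_0)=\tfrac12\theta_0(\alpha_0+\beta_1)=\theta_0r'.
$$
As $\theta_0=2-a\varphi'+O(a^2)$ and $E=1+a\varphi'+O(a^2)$, this gives
$$
w_1^a-w_0=2av+a^2v\varphi'+O(a^3).
$$
Hence $w_1=w_0=:w$ and $w'=2v$. Then $w''=0$, and the coefficient of $a^2$ gives
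$\dot w=2v\varphi'$. Differentiating this twice in $t_1$ and using $v'=0$, we find
\begin{equation}\label{phi3}
v\varphi'''=0.
\end{equation}
Put $\delta=w^a-w=\theta_0r'/a$. By (\ref{W3}), $\theta_0^2=4p_0p_1/E$. Multiplying the two
expressions (\ref{r}) for $r'$, we arrive at
\begin{equation}\label{delta}
\delta^2=4a^2vv^aE.
\end{equation}

\medskip\noindent
{\bf 3. If $v\neq0$, then $v$, $\kappa_0$, $\kappa_1$ are constants.} Suppose that $v\neq0$.
Then $\delta\neq0$, and $\varphi'''=0$ by (\ref{phi3}). The logarithmic $t_1$-derivative of
(\ref{delta}), taken in the field of fractions, is
$$
2\delta'/\delta=(\varphi^a-\varphi)'.
$$
Differentiate this twice more. The right hand side gives zero. Since $\delta''=0$, the left
hand side gives $4(\delta'/\delta)^3$. Therefore
\begin{equation}\label{const}
\delta'=0,\qquad(\varphi^a-\varphi)'=0.
\end{equation}
But $\delta'=2(v^a-v)$, so $v$ is a nonzero constant. Now (\ref{r}) implies $p_0=p_1$, which by
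(\ref{p}) means $\kappa_1^a=\kappa_0$. Thus $\kappa_0$ and $\kappa_1$ are equal to one nonzero
constant $\kappa$, and $u_2=v/\kappa$ is a nonzero constant as well.

\medskip\noindent
{\bf 4. The contradiction.} Since $\varphi_1-\varphi_0=\log\kappa$ is constant, we have
$E_1=E$. By (\ref{const}) we also have
$\theta_1-\theta_0=-a(\varphi_1^a-\varphi_0)'=0$. Subtracting (\ref{W3}) at $n=1$ from
(\ref{W3}) at $n=0$, we get $a^2u_2^2=4p_1(p_0-p_2)/E$. By (\ref{p}), this is
$$
u_2^2=4(1-a^2\kappa E)(\kappa_2^a-\kappa).
$$
At $a=0$ we see that $4(\kappa_2-\kappa)$ equals the nonzero constant $u_2^2$. Then
$\kappa_2^a=\kappa_2$, and the equation reduces to $\kappa E=0$, which is impossible. Hence
$v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:turn}]
(i)$\Rightarrow$(ii). Passing to an equivalent tau-function, we may assume that
$u_m=u_{m+1}=0$. Repeated use of Proposition \ref{pr:two}, with shifted $n$, gives $u_n=0$ for
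all $n$. By (\ref{W1}), $X_n/Y_n$ does not depend on $n$, and Lemma \ref{lem:constraint}
applies.

(ii)$\Rightarrow$(iii). By Lemma \ref{lem:constraint}, $M_n(a,0)=R(a)M_n(0,a)$ for all $n$,
with $R(0)=1$. Let
$$
D_n=R(b)M_n(a,b)-R(a)M_n(b,a).
$$
It follows from (\ref{schur0}) that $f_nD_n=ab\,f_{n-1}D_{n+1}$. So $D_n$ is divisible by every
power of $ab$, and $D_n=0$. Lemma \ref{lem:equiv}, applied to $\tau^*$ and $\tau$, now gives
$\tau=\exp\big(\sum_j\gamma_j(t_j-s_j)\big)\tau^*$ with constant $\gamma_j$. Therefore
$\exp\big(-\frac12\sum_j\gamma_j(t_j-s_j)\big)\tau$ is symmetric.

The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are immediate.
\end{proof}

\subsection{One site is not enough}

\begin{proposition}
There is a Toda tau-function which satisfies $u_n=0$ for all even $n$ and does not solve the
C-Toda hierarchy.
\end{proposition}

\begin{proof}
The two-soliton tau-function \cite{UT84} is
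$$
\tau_n=e^{\sum_jjt_js_j}\Big(1+e_1+e_2+
\frac{(\lambda_1-\lambda_2)(\nu_1-\nu_2)}{(\lambda_1-\nu_2)(\nu_1-\lambda_2)}\,e_1e_2\Big),
$$
$$
e_i=C_i(\lambda_i/\nu_i)^n\exp\big(\xi(\bt,\lambda_i)-\xi(\bt,\nu_i)
-\xi(\bs,\lambda_i^{-1})+\xi(\bs,\nu_i^{-1})\big).
$$
Take $\lambda_1=1$, $\lambda_2=-1$, $\nu_1=\nu_2=2$, $C_1=9$, $C_2=-1$. The term with $e_1e_2$
drops out, and $\tau_n(0,0)>0$ for all $n$. The operator $\p_{t_1}-\p_{s_1}$ multiplies $e_1$ by
$-\frac12$ and $e_2$ by $-\frac92$. On the diagonal $e_1=9h_n$ and $e_2=-(-1)^nh_n$, where
$h_n=2^{-n}e^{\xi(\bt,1/2)-\xi(\bt,2)}$. Hence
$$
u_n=-\frac92\,\frac{(1-(-1)^n)\,h_n}{1+(9-(-1)^n)h_n}.
$$
This vanishes exactly for even $n$, so condition (iv) of Theorem \ref{th:turn} fails.
\end{proof}

\noindent
{\bf Remark.} In the elliptic solutions of \cite{KZ22} the variable $x$ is continuous, and the
zeros $x_i$ of $\tau(x)$ are the Ruijsenaars-Schneider particles. Suppose that $\tau(x)$ is
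entire in $x$, holomorphic in the times, and obeys (\ref{turn}) for all $x$. Apply Theorem
\ref{th:turn} to each lattice $x+\eta\ZZ$ that avoids the zeros. It shows that, on the
diagonal, the meromorphic function $(\p_{t_j}+\p_{\bar t_j})\log\tau(x)$ is $\eta$-periodic.
It is therefore regular at a simple zero $x_i$, unless all the points $x_i+\eta\ZZ$ are zeros.
Its residue there is $-(\p_{t_j}+\p_{\bar t_j})x_i$. So such a zero is at a turning point of
all the flows $\p_{t_j}+\p_{\bar t_j}$ at once.

\section{Tau-function of the C-Toda hierarchy}

\subsection{Restriction to the diagonal}

Let $f_n(\bt)$, $n\in\ZZ$, be any series with nonzero constant terms. Define $P_n(a,b)$ by the
second formula in (\ref{P}), and put
\begin{equation}\label{Q}
Q_n(a,b)=(a-b)^2\big(f_nf_{n+1}^{ab}+a^2b^2f_{n-1}f_{n+2}^{ab}\big)
-a^2f_n^bf_{n+1}^a-b^2f_n^af_{n+1}^b .
\end{equation}
Expanding the products, one checks the identity
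\begin{equation}\label{id}
P_n(a,0)P_n(b,0)=f_n^2P_n(a,b)+a^2b^2f_{n-1}^2P_{n+1}(a,b)+f_{n-1}f_nQ_n(a,b).
\end{equation}
We also define
\begin{equation}\label{Det}
{\cal D}_n=Q_n(a,b)^2-4a^2b^2P_n(a,b)P_{n+1}(a,b).
\end{equation}
This is the discriminant of the quadratic polynomial $\det(H_0+zH_1)$ in $z$, where
$$
H_0=\begin{pmatrix}f_{n-1}&f_n^a\\ f_n^b&(a-b)^2f_{n+1}^{ab}\end{pmatrix},\qquad
H_1=\begin{pmatrix}f_n&a^2f_{n+1}^a\\ b^2f_{n+1}^b&a^2b^2(a-b)^2f_{n+2}^{ab}\end{pmatrix}.
$$
In other words, ${\cal D}_n$ is Cayley's hyperdeterminant of the $2\times2\times2$ array
$(H_0,H_1)$.

\begin{lemma}\label{lem:Z}
Let $f$ be the restriction of a Toda tau-function to the diagonal, and let
$Z_n(a,b)=M_n(a,b)M_{n+1}(b,a)$. Then
$$
Z_n(a,b)Z_n(b,a)=P_n(a,b)P_{n+1}(a,b),\qquad ab\big(Z_n(a,b)+Z_n(b,a)\big)=-Q_n(a,b).
$$
Consequently, ${\cal D}_n=a^2b^2\big(Z_n(a,b)-Z_n(b,a)\big)^2$.
\end{lemma}

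\begin{proof}
The first equality follows from (\ref{P}). Multiply (\ref{schur0}) by the same equation with
$a$ and $b$ interchanged, and use (\ref{P}) again:
$$
f_n^2P_n(a,b)+a^2b^2f_{n-1}^2P_{n+1}(a,b)-ab\,f_{n-1}f_n\big(Z_n(a,b)+Z_n(b,a)\big)
=P_n(a,0)P_n(b,0).
$$
Comparison with (\ref{id}) gives the second equality.
\end{proof}

\begin{theorem}\label{th:restr}
Let $\tau$ and $\tilde\tau$ be Toda tau-functions such that
$\tilde\tau_n(\bt,\bt)=\tau_n(\bt,\bt)$ for $n=m-1,m,m+1,m+2$. Then $\tilde\tau$ is equivalent
to $\tau$ or to $\tau^*$. Moreover, $\tau$ solves the C-Toda hierarchy if and only if
${\cal D}_m=0$.
\end{theorem}

\begin{proof}
The series $P_m$, $P_{m+1}$, $Q_m$ involve only $f_{m-1},\ldots,f_{m+2}$. By Lemma \ref{lem:Z},
$\tilde Z_m(a,b)$ is a root of the quadratic equation whose roots are $Z_m(a,b)$ and
$Z_m(b,a)$. The reflection interchanges these roots. So, replacing $\tau$ by $\tau^*$ if
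necessary, we may assume that $\tilde Z_m(a,b)=Z_m(a,b)$. Dividing by $P_{m+1}(a,b)$ and using
(\ref{P}), we obtain
$$
\frac{\tilde M_m(a,b)}{M_m(a,b)}=\frac{\tilde M_{m+1}(a,b)}{M_{m+1}(a,b)}=:\omega(a,b).
$$
Equation (\ref{schur0}) at $n=m$ then gives $\omega(a,b)=\omega(a,0)\omega(0,b)$. Since
$\omega(b,b)=1$, we have $\omega(a,b)=R(a)/R(b)$ with $R(a)=\omega(a,0)$. The first statement
follows from Lemma \ref{lem:equiv}.

If $\tau$ solves the C-Toda hierarchy, then by Theorem \ref{th:turn} $f$ is also the restriction
of a symmetric tau-function, and ${\cal D}_m=0$ by Lemma \ref{lem:Z}. Conversely, let
${\cal D}_m=0$. Then $Z_m(a,b)=Z_m(b,a)$, which at $b=0$ reads $X_mY_{m+1}=X_{m+1}Y_m$. By
(\ref{W1}), $u_{m+1}^a=u_m$. This is condition (i) of Theorem \ref{th:turn}.
\end{proof}

\subsection{The quartic equation}

Now we drop the assumption that $f$ comes from a solution of the 2D Toda lattice.

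\begin{theorem}\label{th:quartic}
Let $\tau^C_n(\bt)$, $n\in\ZZ$, be series with nonzero constant terms, and let
$f_n=(\tau_n^C)^2$. Then $\tau^C$ is a tau-function of the C-Toda hierarchy if and only if
\begin{equation}\label{quartic}
\begin{split}
&\Big[(a-b)^2\big(f_nf_{n+1}^{ab}+a^2b^2f_{n-1}f_{n+2}^{ab}\big)
-a^2f_n^bf_{n+1}^a-b^2f_n^af_{n+1}^b\Big]^2\\
&\quad=4a^2b^2\big(f_n^af_n^b-(a-b)^2f_{n-1}f_{n+1}^{ab}\big)
\big(f_{n+1}^af_{n+1}^b-(a-b)^2f_nf_{n+2}^{ab}\big)
\end{split}
\end{equation}
for all $n$, identically in $\bt,a,b$. For any power series $g_n(a)$, $n\in\ZZ$, with
$g_n(0)\neq0$, this equation has exactly one solution with $f_n([a])=g_n(a)$.
\end{theorem}

\begin{proof}
Equation (\ref{quartic}) is ${\cal D}_n=0$, so it is necessary by Theorem \ref{th:restr}. We
will show that a solution is determined by the series $f_n([a])$, and that any such data are
realized by a symmetric Toda tau-function. Together these facts prove the remaining
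statements.

\medskip\noindent
{\bf 1. Uniqueness.} Let $f$ satisfy (\ref{quartic}). Let $\mu_n(a,b)$ be the square root of
$P_n(a,b)$ with $\mu_n(0,0)=f_n$. Then $Q_n=\pm2ab\,\mu_n\mu_{n+1}$. By (\ref{Q}), the terms of
$Q_n$ of lowest degree in $a,b$ are $-2ab\,f_nf_{n+1}$, so the sign is minus. The identity
(\ref{id}) now becomes
$$
\big(f_n\mu_n(a,b)-ab\,f_{n-1}\mu_{n+1}(a,b)\big)^2=\mu_n(a,0)^2\mu_n(b,0)^2.
$$
We take the square root, fixing the sign at $a=b=0$:
$$
\frac{\mu_n(a,b)}{f_{n-1}}=\frac{\mu_n(a,0)\mu_n(b,0)}{f_{n-1}f_n}
+ab\,\frac{\mu_{n+1}(a,b)}{f_n}.
$$
Iterating this relation and squaring the result, we get
\begin{equation}\label{evol}
f_n^af_n^b-(a-b)^2f_{n-1}f_{n+1}^{ab}=f_{n-1}^2\bigg(\sum_{j\geq0}(ab)^j\,
\frac{\mu_{n+j}(a,0)\,\mu_{n+j}(b,0)}{f_{n+j-1}f_{n+j}}\bigg)^2 .
\end{equation}
The right hand side contains only $f_i$, $f_i^a$, $f_i^b$ with $i\in\ZZ$. For $l\geq2$ put
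$\bt=[a_1]+\ldots+[a_{l-2}]$, $a=a_{l-1}$, $b=a_l$. Then (\ref{evol}) determines
$f_{n+1}([a_1]+\ldots+[a_l])$ from the values of the $f_i$ at sums of fewer than $l$ terms. By
induction on $l$, all these values are determined by the series $f_i([a])$. Hence so is $f$.

\medskip\noindent
{\bf 2. Existence.} Given $g_n(a)$, define $F_n(a)$ by
$$
F_n(a)^2=g_n(0)g_n(a)-a^2g_{n-1}(0)g_{n+1}(a),\qquad F_n(0)=g_n(0).
$$
Let $\tau$ be the Toda tau-function with $\tau_n([a],0)=\tau_n(0,[a])=F_n(a)$, given by
Proposition \ref{pr:cauchy}. The reflected function $\tau^*$ has the same data, so $\tau$ is
symmetric. Its restriction $f$ is therefore the square of a C-Toda tau-function and satisfies
(\ref{quartic}). We have $f_n(0)=g_n(0)$, and (\ref{P}) at $\bt=0$, $b=0$ gives
$$
F_n(a)^2=g_n(0)f_n([a])-a^2g_{n-1}(0)f_{n+1}([a]).
$$
So the differences $\epsilon_n=f_n([a])-g_n(a)$ satisfy
$g_n(0)\epsilon_n=a^2g_{n-1}(0)\epsilon_{n+1}$. They are divisible by every power of $a$ and
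hence vanish.
\end{proof}

The differential-difference equations of the hierarchy come from expanding (\ref{quartic}) in
$a$ and $b$. The coefficient of $b^2$ is equivalent to $\theta_n^2E_n=4p_np_{n+1}$. In order
$a^2$ this relation gives
$$
\dot\varphi_n=(\log f_nf_{n+1})''+\tfrac12(\varphi_n')^2-2(\kappa_n+\kappa_{n+1}).
$$
The first difference of this equation in $n$ is the simplest C-Toda equation found in
\cite{KZ22}.

Finally, the Toda tau-function can be recovered from $\tau^C$ explicitly.

\begin{corollary}
Let $f$ satisfy (\ref{quartic}). Then there is a unique symmetric Toda tau-function $\tau$ with
$\tau_n(\bt,\bt)=f_n$. For every $N\geq1$ it satisfies
\begin{equation}\label{det}
\tau_{n+N-1}\Big(\bt+\sum_{i=1}^N[a_i],\,\bt+\sum_{i=1}^N[b_i]\Big)=
\frac{\displaystyle\det_{1\leq i,j\leq N}
\sqrt{f_n^{a_i}f_n^{b_j}-(a_i-b_j)^2f_{n-1}f_{n+1}^{a_ib_j}}}
{f_{n-1}^{N-1}\prod_{i<j}(a_i-a_j)(b_i-b_j)},
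\end{equation}
where the square roots are equal to $f_n$ at $a_i=b_j=0$.
\end{corollary}

\begin{proof}
Existence was shown above. Any Toda tau-function satisfies the standard addition formula
$$
\det_{1\leq i,j\leq N}\tau_n(\bt+[a_i],\bs+[b_j])=\tau_{n-1}^{N-1}\,
\tau_{n+N-1}\Big(\bt+\sum_i[a_i],\bs+\sum_i[b_i]\Big)\prod_{i<j}(a_i-a_j)(b_i-b_j).
$$
It follows by induction on $N$ from (\ref{H1}) and the condensation rule
$\det S=S_{11}^{2-N}\det(S_{11}S_{ij}-S_{i1}S_{1j})_{i,j\geq2}$. For symmetric $\tau$ we have
$M_n(a,b)=M_n(b,a)=\sqrt{P_n(a,b)}$ by (\ref{P}), and this gives (\ref{det}). At $\bt=0$ the
formulas (\ref{det}) determine $\tau$, which proves uniqueness.
\end{proof}

For $N=1$, $b_1=0$, formula (\ref{det}) together with (\ref{symbols}) reproduces the
square-root expression for the wave function obtained in \cite{KZ22}.

\section{Conclusion}

We have characterized the C-Toda hierarchy in two ways. Inside the 2D Toda lattice it is
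singled out by the turning points condition at two neighbouring sites. This condition forces
the reflection symmetry of the whole tau-function up to an exponential factor, and so settles
the conjecture of \cite{KZ22}. On its own, the hierarchy is equivalent to the quartic equation
(\ref{quartic}), whose solutions are freely parametrized by the series $f_n([a])$. The two
descriptions are linked by Lemma \ref{lem:Z}: for any Toda tau-function, the hyperdeterminant
is the square of a quantity that is odd under the reflection.

Some questions remain open. We do not know whether the two neighbouring sites in Theorem
\ref{th:turn} can be replaced by any two sites of opposite parity, or whether the four sites in
Theorem \ref{th:restr} can be reduced to three. It would also be of interest to extend the
results to the multi-component Toda lattice.

\end{document}
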